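\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Refa}{\operatorname{Ref}_{a}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LocDer}{LocDer}
\DeclareMathOperator{\LocAut}{LocAut}
\DeclareMathOperator{\AID}{AID}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Local derivations and local automorphisms over arbitrary fields}
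\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao and Chen proved that the local derivations of a finite-dimensional complex algebra form a Lie algebra. We show that this holds for an $n$-dimensional algebra over any field of characteristic $0$ or $p>2^{n-1}$. For the underlying theorem on normalizers of reflexive hulls, this condition is necessary and sufficient. Over every field of characteristic $p$, we construct Lie algebras of dimension at most $4\lceil\log_2p\rceil+3$ whose local derivations are not closed under the commutator, and others whose almost inner derivations do not form an ideal. We also prove that the local automorphisms of a finite-dimensional real or complex algebra form a Lie group whose Lie algebra is the space of local derivations. This completes the solution of the problem of Ayupov, Elduque, and Kudaybergenov.
\end{abstract}

\maketitle

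\section{Introduction}

The derivations of a finite-dimensional real or complex algebra form the Lie algebra of its automorphism group. It is natural to ask how much of this correspondence survives when both kinds of maps are prescribed only one vector at a time, and how the answer depends on the ground field.

Let $A$ be an algebra. A linear map $\Delta\colon A\to A$ is a \emph{local derivation} if
\[
\Delta(x)\in\{D(x)\mid D\in\Der(A)\}\qquad\text{for all }x\in A.
\]
\emph{Local automorphisms} are defined in the same way, with $\Aut(A)$ in place of $\Der(A)$. These notions go back to Kadison~\cite{Kadison} and to Larson and Sourour~\cite{LS}. Ayupov, Elduque, and Kudaybergenov~\cite{AEK} posed three questions about a finite-dimensional algebra $A$ over $\R$ or $\C$:
\begin{enumerate}
\item Is $\LocAut(A)$ a Lie group?
\item Is $\LocDer(A)$ a Lie algebra under the commutator?
\item If so, is $\Lie(\LocAut(A))$ isomorphic to $\LocDer(A)$?
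\end{enumerate}
They noted that one can ask the same over other fields, with algebraic groups in place of Lie groups. All three questions have been answered for particular algebras; see \cite{AEK,AKQ}. The closest general result is due to Hao and Chen~\cite{HC}, who settled question~(2) over $\C$.

A parallel question concerns the \emph{almost inner derivations} of a Lie algebra $L$, that is, the derivations $D$ with $D(x)\in[L,x]$ for all $x$. They were introduced by Gordon and Wilson~\cite{GW}. Burde, Dekimpe, and Verbeke~\cite{BDV} asked whether they form an ideal $\AID(L)$ of $\Der(L)$. Over $\C$, the answer is yes. This was shown by Kunyavskii and Ostapenko~\cite{KO} for nilpotent $L$, and by Serganova and Vaintrob~\cite{SV} in general.

Hao and Chen derive both the Lie algebra property and the ideal property from one lemma: an operator that normalizes a subspace $E\subseteq\End(\C^n)$ also normalizes its algebraic reflexive hull $\Refa(E)$. Their proof differentiates the conjugation action of $e^{tX}$, so it does not apply over a general field.

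Our main result determines exactly when this lemma is true. It holds for all subspaces of $\End(\F^n)$ if and only if
\begin{equation}\tag{$*_n$}\label{star}
\chr\F=0\qquad\text{or}\qquad\chr\F>2^{n-1}
\end{equation}
(Theorem~\ref{main}). The field may be finite or imperfect. Under \eqref{star}, the local derivations of every $n$-dimensional algebra form a Lie algebra, and the almost inner derivations of every $n$-dimensional Lie algebra form an ideal. Both assertions have counterexamples over every field of characteristic $p>0$, and the least dimension of a counterexample has order $\log p$ (Theorems~\ref{counter} and~\ref{aidcounter}). The proof replaces the exponential of a semisimple operator by a group of diagonalizable operators, in the spirit of Chevalley's replicas. The constant $2^{n-1}$ comes from additive combinatorics: it is the threshold, found by Lev~\cite{Lev}, for modelling $n$ residues modulo $p$ by integers.

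We then answer all three questions over $\R$ and $\C$. The group $\LocAut(A)$ is closed in $\GL(A)$, and its Lie algebra is equal to $\LocDer(A)$ (Theorem~\ref{liegroup}). We also prove versions for algebraic groups, over all fields of characteristic zero and over algebraically closed fields of explicitly large characteristic (Theorems~\ref{group0} and~\ref{groupp}). Groups of linear maps preserving an orbit of a reductive group were studied earlier by Schwarz~\cite{Schwarz}.

Below, $\F$ is an arbitrary field. Vector spaces and algebras are finite-dimensional over $\F$, except in Remark~\ref{infinite}, and algebras need not be associative. For an extension $\K$ of $\F$, we write $V_\K=V\otimes_\F\K$.

\section{Reflexive hulls over arbitrary fields and their applications}

\subsection{Normalizers of reflexive hulls}

\begin{defn}\cite{Larson}
The \emph{algebraic reflexive hull} of a subspace $E\subseteq\End(V)$ is the subspace
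\[
\Refa(E)=\{f\in\End(V)\mid fv\in Ev\text{ for all }v\in V\}.
\]
We also write $N(E)=\{X\in\End(V)\mid[X,E]\subseteq E\}$.
\end{defn}

\begin{rem}\label{dual}
As observed in \cite{HC}, we have
\[
\LocDer(A)=\Refa(\Der(A)),\qquad \AID(L)=\Der(L)\cap\Refa(\ad L).
\]
By duality, $f\in\Refa(E)$ if and only if $\lambda(fv)=0$ for all $v\in V$ and $\lambda\in V^*$ with $\lambda(Ev)=0$. Only vectors over $\F$ are tested, so we may not replace $\F$ by an extension when forming the hull.
\end{rem}

\begin{lem}\label{conj}\cite{Bracic}
If $g\in\GL(V)$ and $gEg^{-1}\subseteq E$, then $g\Refa(E)g^{-1}\subseteq\Refa(E)$.
\end{lem}

\begin{proof}
For $f\in\Refa(E)$ and $v\in V$, we have $gf(g^{-1}v)\in gEg^{-1}v\subseteq Ev$.
\end{proof}

Let $\Omega$ be a finite subset of a field. A map $b\colon\Omega\to\Z$ is a \emph{Freiman homomorphism} if $\alpha-\beta=\gamma-\delta$ implies $b(\alpha)-b(\beta)=b(\gamma)-b(\delta)$. The next lemma is a quantitative form of the rectification principle of Bilu, Lev, and Ruzsa~\cite{BLR}, with the sharp constant of~\cite{Lev}. The determinant estimate in its proof is a special case of an inequality of Schinzel~\cite{Schinzel}.

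\begin{lem}\label{rect}
Let $\Omega$ be a set of $m$ elements in a field $\K$ of characteristic $0$ or $p>2^{m-1}$. Let $\alpha,\beta,\gamma,\delta\in\Omega$ satisfy $\alpha-\beta\neq\gamma-\delta$, and put
\[
\chi(b)=b(\alpha)-b(\beta)-b(\gamma)+b(\delta).
\]
There is a Freiman homomorphism $b\colon\Omega\to\Z$ such that:
\begin{enumerate}
\item $\chi(b)\neq0$, and $|b(\xi)-b(\eta)|\le2^{m-2}$ for all $\xi,\eta\in\Omega$;
\item if $|\chi(b)|=2^{m-1}$, then there are $\mu,\nu\in\K$ with $\xi=\mu+\nu b(\xi)$ for all $\xi\in\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(e_\xi)$ be the standard basis of $\Z^\Omega$. Call a vector \emph{simple} if it has the form $e_\xi$ or $e_\xi-e_\eta$, and \emph{double} if it has the form $(e_\xi-e_\eta)+(e_{\xi'}-e_{\eta'})$. A matrix with simple rows is totally unimodular, that is, all its minors are $0$ or $\pm1$. By multilinearity, if a matrix has $k$ double rows and its other rows are simple, then its minors have absolute value at most $2^k$.

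Double vectors have coordinate sum zero. Hence a family of them has some rank $k\le m-1$ over $\Q$, and it has a nonzero $k\times k$ minor of absolute value at most $2^{m-1}$. This minor is nonzero in $\K$, so the family also has rank $k$ over $\K$.

Let $\mathcal R$ be the family of vectors $e_\xi-e_\eta-e_{\xi'}+e_{\eta'}$ with $\xi-\eta=\xi'-\eta'$, and let $r$ be its rank. Regard these vectors as linear forms on functions on $\Omega$, and identify $\chi$ with $e_\alpha-e_\beta-e_\gamma+e_\delta$. The inclusion $\Omega\to\K$ is annihilated by $\mathcal R$ but not by $\chi$. Thus $\mathcal R\cup\{\chi\}$ has rank $r+1$ over $\K$ and over $\Q$, and $r\le m-2$. Choose a basis of $\Q^\Omega$ of the form
\[
\chi,\ \rho_1,\dots,\rho_r,\ e_{\xi_1},\dots,e_{\xi_{m-r-1}},\qquad\rho_i\in\mathcal R,
\]
and define
\[
b(\xi)=\det(e_\xi,\rho_1,\dots,\rho_r,e_{\xi_1},\dots,e_{\xi_{m-r-1}}).
\]
Then $\mathcal R$ annihilates $b$, so $b$ is a Freiman homomorphism. Also $\chi(b)\ne0$ and $|b(\xi)-b(\eta)|\le2^r$. This proves (1).

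If $|\chi(b)|=2^{m-1}$, then $r=m-2$. The functions $\Omega\to\K$ annihilated by $\mathcal R$ then form a plane. This plane contains $1$ and $b$, which are independent because $\chi(1)=0$ and $\chi(b)\neq0$ in $\K$. It also contains the inclusion $\Omega\to\K$, which proves (2).
\end{proof}

We now treat nilpotent and semisimple elements of $N(E)$ separately. In the next two lemmas, $\dim V=n$, the field satisfies \eqref{star}, and $E\subseteq\End(V)$ is a subspace. Note that $2^{n-1}\ge\max(n,2n-2)$.

\begin{lem}\label{nil}
If $Z\in N(E)$ is nilpotent, then $Z\in N(\Refa(E))$.
\end{lem}

\begin{proof}
The integer $(2n-2)!$ is invertible in $\F$, and $Z^n=0$. Hence, for $t\in\F$, the operator $g(t)=\sum_{j<n}t^jZ^j/j!$ has inverse $g(-t)$, and
\[
g(t)Yg(t)^{-1}=\sum_{k=0}^{2n-2}\frac{t^k}{k!}\ad_Z^k(Y)\qquad(Y\in\End(V)).
\]
So $g(t)$ normalizes $E$. If $Y\in\Refa(E)$, then Lemma~\ref{conj} shows that the polynomial on the right takes all its values in $\Refa(E)$. Since $|\F|>2n-2$, its coefficients lie in $\Refa(E)$. The coefficient of $t$ is $[Z,Y]$.
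\end{proof}

\begin{lem}\label{ss}
Suppose that $S\in N(E)$ is diagonalizable over the splitting field $\K$ of its characteristic polynomial, and that $\K/\F$ is Galois. Then $S\in N(\Refa(E))$.
\end{lem}

\begin{proof}
Put $\Gamma=\operatorname{Gal}(\K/\F)$ and $R=\Refa(E)$. Let $\Omega\subseteq\K$ be the set of eigenvalues of $S$, let $m=|\Omega|\le n$, and let $P_\alpha\in\End(V_\K)$ be the spectral projections. The eigenspaces of $\ad_S$ are
\[
M_\theta=\bigoplus_{\alpha-\beta=\theta}P_\alpha\End(V_\K)P_\beta,\qquad\theta\in\Omega-\Omega.
\]
We know that $E_\K=\bigoplus_\theta(E_\K\cap M_\theta)$. It suffices to prove the same for $R_\K$, since then $[S,R]\subseteq R_\K\cap\End(V)=R$.

Let $T$ be the group of operators $\sum_\alpha g(\alpha)P_\alpha$, where $g\colon\Omega\to\K^\times$ commutes with $\Gamma$ and $g(\alpha)/g(\beta)$ depends only on $\alpha-\beta$. These operators are fixed by $\Gamma$, so $T\subseteq\GL(V)$. Conjugation by $T$ acts on $M_\theta$ through a character $\psi_\theta\colon T\to\K^\times$. Thus $T$ normalizes $E$, and hence $R$ by Lemma~\ref{conj}. It follows that $R_\K$ is the direct sum of its intersections with the weight spaces of $T$.

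Suppose that $\psi_\theta=\psi_{\theta'}$, where $\theta=\alpha-\beta$ and $\theta'=\gamma-\delta$ are distinct. We shall show that this happens only in one very special situation. Take $\chi$ and $b$ from Lemma~\ref{rect}. Each $b\circ\sigma^{-1}$, with $\sigma\in\Gamma$, is again a Freiman homomorphism. Hence, for $u\in\K^\times$, the function
\[
g_u(\xi)=\prod_{\sigma\in\Gamma}\sigma(u)^{b(\sigma^{-1}\xi)}
\]
defines an element of $T$. Put $c_\sigma=\chi(b\circ\sigma^{-1})$. Then $c_{\mathrm{id}}\ne0$ and $|c_\sigma|\le2^{m-1}$, and our assumption gives
\begin{equation}\label{char}
\prod_{\sigma\in\Gamma}\sigma(u)^{c_\sigma}=1\qquad\text{for all }u\in\K^\times.
\end{equation}
Let $\omega$ be a primitive element of $\K/\F$, and take $u=t-\omega$ with $t\in\F\setminus\{\omega\}$. The left side of \eqref{char} becomes the nonconstant rational function $\prod_\sigma(t-\sigma\omega)^{c_\sigma}$ of $t$. Therefore $\F$ is finite.

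Let $q=|\F|$ and $d=[\K:\F]$, and write $c_j$ for $c_\sigma$ when $\sigma(x)=x^{q^j}$. Taking for $u$ a generator of $\K^\times$, we see that $q^d-1$ divides $e=\sum_{j<d}c_jq^j$. On the other hand,
\[
|c_j|\le2^{m-1}\le2^{n-1}\le q-1.
\]
Since not all $c_j$ vanish, this gives $0<|e|\le q^d-1$. Hence $|e|=q^d-1$. So the $c_j$ are all equal, $m=n$, and $|\chi(b)|=2^{m-1}$.

By Lemma~\ref{rect}(2), we have $\xi=\mu+\nu b(\xi)$ on $\Omega$, so $b$ is injective. The differences $b(\alpha)-b(\beta)$ and $b(\delta)-b(\gamma)$ have absolute value at most $2^{m-2}$ and sum $\chi(b)$. Thus both equal $\chi(b)/2$, which is an extreme value of $b(\xi)-b(\eta)$. By injectivity, only one ordered pair $(\xi,\eta)$ attains this value. This has three consequences.
\begin{itemize}
\item We have $(\delta,\gamma)=(\alpha,\beta)$, so $\theta'=-\theta$.
\item The pair $(\alpha,\beta)$ is the only one with difference $\theta$, because $b$ is a Freiman homomorphism.
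\item The equalities $c_\sigma=c_{\mathrm{id}}$ force $\Gamma$ to fix $\alpha$ and $\beta$. Hence $\mu,\nu\in\F$, and $\K=\F$.
\end{itemize}
As $m=n$, the space $V$ has an eigenbasis $(v_\xi)_{\xi\in\Omega}$. In terms of the corresponding matrix units, $M_\theta=\F E_{\alpha\beta}$ and $M_{-\theta}=\F E_{\beta\alpha}$.

We have shown that every weight space of $T$ is either a single $M_\theta$ or a plane $\F E_{\alpha\beta}\oplus\F E_{\beta\alpha}$ of this kind. In the second case, let $f=xE_{\alpha\beta}+yE_{\beta\alpha}\in R$ with $x\ne0$. Then $xv_\alpha=fv_\beta\in Ev_\beta$, so some element of $E$ has a nonzero $(\alpha,\beta)$ entry. Its component in $M_\theta$ belongs to $E$, whence $E_{\alpha\beta}\in E\subseteq R$. Similarly, $y\neq0$ implies $E_{\beta\alpha}\in R$. Therefore $R_\K=\bigoplus_\theta(R_\K\cap M_\theta)$.
\end{proof}

The next lemma shows that the bound cannot be lowered. Its set of eigenvalues is obtained by repeated halving, as in the extremal example for rectification in~\cite{Lev}.

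\begin{lem}\label{example}
Let $\chr\F=p>0$ and $s=\lceil\log_2p\rceil$. There are a space $U$ of dimension $s+1$, a subspace $E_0\subseteq\End(U)$ of dimension at most $2s$, operators $X\in N(E_0)$ and $f\in\Refa(E_0)$, and a vector $u_0\in U$ such that
\[
[X,f]u_0\notin E_0u_0.
\]
\end{lem}

\begin{proof}
Put $x_j=\lceil p/2^j\rceil$ for $0\le j\le s$. Then
\[
p=x_0>x_1>\dots>x_{s-1}=2>x_s=1,
\]
and $\varepsilon_j=2x_j-x_{j-1}\in\{0,1\}$ for $1\le j\le s$. Let $U$ have a basis $(e_a)$ indexed by the $s+1$ residues $0,x_1,\dots,x_s$ modulo $p$. All subscripts are read modulo $p$, so that $e_{x_0}=e_0$. Let $E_{ab}$ be the matrix unit sending $e_b$ to $e_a$. Define $Xe_a=ae_a$, and let $E_0$ be spanned by
\[
E_{aa}-E_{00}\quad(a\ne0),\qquad E_{x_{j-1},x_j}-E_{x_j,\varepsilon_j}\quad(1\le j\le s).
\]
Since $x_{j-1}-x_j=x_j-\varepsilon_j$, each generator is an eigenvector of $\ad_X$. Hence $X\in N(E_0)$.

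We claim that $f=E_{10}-E_{00}$ lies in $\Refa(E_0)$. Let $v=(v_a)\in U$ and $\lambda=(\lambda_a)\in U^*$ satisfy $\lambda(E_0v)=0$. Then, for some $c\in\F$,
\[
\lambda_av_a=c\quad\text{for all }a,\qquad\lambda_{x_{j-1}}v_{x_j}=\lambda_{x_j}v_{\varepsilon_j}\quad(1\le j\le s).
\]
By Remark~\ref{dual}, we must show that $\lambda_1v_0=c$.

Suppose first that $c=0$. The equation for $j=s$ reads $\lambda_2v_1=\lambda_1v_0$. Hence $(\lambda_1v_0)^2=\lambda_2v_0\cdot\lambda_1v_1=0$, as required.

Suppose now that $c\ne0$. Then $\lambda_a=c/v_a$, and so $v_{x_{j-1}}v_{\varepsilon_j}=v_{x_j}^2$. Put $y=v_1/v_0$. Downward induction on $j$ gives $v_{x_j}=y^{x_j}v_0$. For $j=0$, this says that $y^p=1$. Since $\chr\F=p$, we get $y=1$, and thus $\lambda_1v_0=c$. The claim follows.

Finally, let $u_0=\sum_ae_a$, and let $\lambda_*$ be the sum of the coordinates. Then $\lambda_*(E_0u_0)=0$, whereas $[X,f]=E_{10}$ and $\lambda_*(E_{10}u_0)=1$.
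\end{proof}

\begin{thm}\label{main}
Let $V$ be a vector space of dimension $n\geq1$ over $\F$. The inclusion
\[
N(E)\subseteq N(\Refa(E))
\]
holds for every subspace $E\subseteq\End(V)$ if and only if $\chr\F=0$ or $\chr\F>2^{n-1}$.
\end{thm}

\begin{proof}
Assume \eqref{star}, and let $X\in N(E)$. The characteristic is zero or exceeds $n$, so the irreducible factors of the characteristic polynomial of $X$ are separable. Its splitting field $\K$ is therefore Galois over $\F$. By uniqueness, the Jordan decomposition $X=S+Z$ is defined over $\F$. The operators $\ad_S$ and $\ad_Z$ are the semisimple and nilpotent parts of $\ad_X$, and hence are polynomials in $\ad_X$. Thus $S,Z\in N(E)$. Lemmas~\ref{nil} and~\ref{ss} now give $X\in N(\Refa(E))$.

Conversely, suppose that $\chr\F=p$ with $0<p\le2^{n-1}$. Then $n\ge\lceil\log_2p\rceil+1$. Embed the space $U$ of Lemma~\ref{example} in $V$, and extend all operators by zero on a complement. We obtain $X\in N(E_0)$ and $f\in\Refa(E_0)$ with $[X,f]\notin\Refa(E_0)$.
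\end{proof}

\subsection{Applications to local derivations}

The passage from normalizers to Lie subalgebras is due to Hao and Chen~\cite{HC}, and it works over any field.

\begin{thm}\label{lie}
Assume \eqref{star}. If $\dim V=n$ and $E\subseteq\End(V)$ is a Lie subalgebra, then so is $\Refa(E)$. In particular, $\LocDer(A)$ is a Lie algebra for every $n$-dimensional algebra $A$. The same holds when $A$ carries any family of multilinear operations.
\end{thm}

\begin{proof}
Let $f,g\in\Refa(E)$ and $v\in V$. Choose $Y,Y'\in E$ with $fv=Yv$ and $gv=Y'v$. Then
\[
[f,g]=[f-Y,g-Y']+[Y,g]+[f,Y']-[Y,Y'].
\]
The first term kills $v$. Since $E\subseteq N(E)$, Theorem~\ref{main} shows that the other three terms lie in $\Refa(E)$. Hence $[f,g]v\in Ev$. For the last two assertions, take $E=\Der(A)$.
\end{proof}

We now turn Lemma~\ref{example} into counterexamples. Keep its notation, and let $U'$ be a second copy of $U$, with $u\mapsto u'$ the identification. Put $W=U\oplus U'$. For $Y\in\End(U)$, define $Y^+\in\End(W)$ by $Y^+(u+w')=(Yu)'$. Let $h\in\End(W)$ be the projection onto $U'$ along $U$. Then $\F h\oplus E_0^+$ is a Lie subalgebra of $\End(W)$. Its semidirect product with the abelian Lie algebra $W$ is
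\[
L=\F h\oplus E_0\oplus U\oplus U',
\]
where we identify $E_0^+$ with $E_0$. The brackets are
\[
[h,Y]=Y,\qquad[h,u']=u',\qquad[Y,u]=(Yu)'\qquad(Y\in E_0,\ u\in U),
\]
and all other brackets between the four summands are zero, apart from those given by skew-symmetry. We have $\dim L\le4s+3$, and $L$ is metabelian.

Let $\widehat X\in\End(L)$ act as $X$ on $U$ and $U'$, as $\ad_X$ on $E_0$, and as zero on $h$. The formulas above show that $\widehat X$ is a derivation. Let $\widehat f\in\End(L)$ send $u\in U$ to $(fu)'$ and vanish on the other three summands. By Lemma~\ref{example},
\begin{equation}\label{bad}
[\widehat X,\widehat f](u_0)=([X,f]u_0)'\in U'\setminus(E_0u_0)'.
\end{equation}

\begin{thm}\label{counter}
Let $\F$ be any field of characteristic $p>0$, and put $s=\lceil\log_2p\rceil$.
\begin{enumerate}
\item There is a Lie subalgebra $E\subseteq\End(\F^{2s+2})$ such that $\Refa(E)$ is not a Lie subalgebra.
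\item There is a metabelian Lie algebra $L$ over $\F$, of dimension at most $4s+3$, such that $\LocDer(L)$ is not closed under the commutator.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\widetilde X\in\End(W)$ act as $X$ on both summands. Since $[\widetilde X,Y^+]=[X,Y]^+$, the space $E=\F\widetilde X+E_0^+$ is a Lie subalgebra. Both $\widetilde X$ and $f^+$ lie in $\Refa(E)$. The $U'$-component of every vector in $Eu_0$ belongs to $(E_0u_0)'$. Hence $[\widetilde X,f^+]u_0=([X,f]u_0)'\notin Eu_0$.

(2) We first check that $\widehat f$ is a local derivation of the algebra $L$ constructed above. Let $x=ch+Y+u+w'$, so that $\widehat f(x)=(fu)'$. If $c=0$, choose $Y_1\in E_0$ with $Y_1u=fu$. Then
\begin{equation}\label{inner}
[Y_1,x]=\widehat f(x).
\end{equation}
If $c\ne0$, then $[-c^{-1}(fu)',x]=\widehat f(x)$. Thus $\widehat f\in\LocDer(L)$.

Now let $D$ be any derivation of $L$, and let $Y$ be the $E_0$-component of $Dh$. Applying $D$ to $[h,u_0]=0$ gives
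\[
(Yu_0)'+[h,Du_0]=0.
\]
So the $U'$-component of $Du_0$ is $-(Yu_0)'\in(E_0u_0)'$. By \eqref{bad}, no derivation agrees with $[\widehat X,\widehat f]$ at $u_0$.
\end{proof}

\begin{rem}
By Theorems~\ref{lie} and~\ref{counter}, $\LocDer(A)$ is a Lie algebra for all finite-dimensional algebras $A$ over $\F$ if and only if $\chr\F=0$. In characteristic $p$, the least dimension $n$ of a counterexample satisfies
\[
\lceil\log_2p\rceil+1\le n\le4\lceil\log_2p\rceil+3.
\]
For reflexive hulls of Lie algebras of operators, the upper bound improves to $2\lceil\log_2p\rceil+2$. The threshold in Theorem~\ref{main} is exact, but we have determined these two least dimensions only up to the stated constant factors.
\end{rem}

\begin{rem}\label{infinite}
Finite dimension is needed even in characteristic zero. Let $\chr\F=0$ and $A=\F[[x]]$, and let $\partial=d/dx$. Let $\Delta(a)\in\F\subseteq A$ be the coefficient of $x$ in $a$. If $\Delta(a)\ne0$, then $\partial a$ is a unit, and the derivation $\Delta(a)(\partial a)^{-1}\partial$ agrees with $\Delta$ at $a$. If $\Delta(a)=0$, the zero derivation does. So $\Delta$ is a local derivation. However, $[\partial,\Delta](x^2)=-2$, whereas every derivation maps $x^2$ into $xA$.
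\end{rem}

\subsection{Applications to almost inner derivations}

The following theorem extends the complex case \cite{SV,HC}.

\begin{thm}\label{aid}
Assume \eqref{star}. If $L$ is an $n$-dimensional Lie algebra, then $\AID(L)$ is an ideal of $\Der(L)$.
\end{thm}

\begin{proof}
We have $\Der(L)\subseteq N(\ad L)$. By Theorem~\ref{main}, $\Der(L)$ normalizes $\Refa(\ad L)$, and hence also $\Der(L)\cap\Refa(\ad L)$.
\end{proof}

In positive characteristic, the question of Burde, Dekimpe, and Verbeke has a negative answer, even for nilpotent algebras.

\begin{thm}\label{aidcounter}
Over any field of characteristic $p>0$, there is a two-step nilpotent Lie algebra $L_0$ of dimension at most $4\lceil\log_2p\rceil+2$ such that $\AID(L_0)$ is not an ideal of $\Der(L_0)$.
\end{thm}

\begin{proof}
Take the subalgebra $L_0=E_0\oplus U\oplus U'$ of the algebra $L$ constructed above. It is stable under $\widehat X$ and $\widehat f$. The subspace $U'$ is central in $L_0$ and contains $[L_0,L_0]$. The map $\widehat f$ takes values in $U'$ and vanishes on $U'$, so it is a derivation of $L_0$. It is almost inner by \eqref{inner}. Since $[L_0,u_0]=(E_0u_0)'$, formula \eqref{bad} shows that $[\widehat X,\widehat f]$ is not almost inner.
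\end{proof}

\subsection{Applications to local automorphisms}

In this subsection, $\F$ has characteristic zero or is algebraically closed, and $\K$ is its algebraic closure. Algebraic groups are reduced and are identified with their groups of $\K$-points. For a closed subgroup $G\subseteq\GL(V_\K)$ defined over $\F$, we write $\Lie(G)\subseteq\End(V)$ for its Lie algebra over $\F$.

We use the following standard facts \cite{Borel,Humphreys}. Orbits are smooth and open in their closures. The group $G^\circ(\F)$ is Zariski dense in the identity component $G^\circ$. In characteristic zero, the tangent space of an orbit at $w$ is $\Lie(G)_\K w$; taking Lie algebras commutes with intersections and with stabilizers of subspaces of rational modules; and $\Lie(\Aut(A_\K))=\Der(A)$.

\begin{defn}
For $v\in V$, let $O_v=Gv\subseteq V_\K$, and let $C_v$ be the Zariski closure of $O_v\cap V$ in $V_\K$. Put
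\[
G^{\mathrm{loc}}=\{g\in\GL(V_\K)\mid gC_v=C_v\text{ for all }v\in V\}.
\]
This is a closed subgroup. It is stable under $\operatorname{Gal}(\K/\F)$, so it is defined over $\F$.
\end{defn}

An operator $X\in\End(V)$ acts on polynomial functions on $V_\K$ by $(\partial_X\varphi)(w)=d\varphi_w(Xw)$. Up to sign, this is the differential of the natural action of $\GL(V_\K)$. Let $I(C_v)$ be the vanishing ideal of $C_v$.

\begin{lem}\label{loc}
The following statements hold.
\begin{enumerate}
\item $G^{\mathrm{loc}}(\F)=\{g\in\End(V)\mid gv\in O_v\text{ for all }v\in V\}$.
\item If $X\in\Refa(\Lie(G))$, then $\partial_XI(C_v)\subseteq I(C_v)$ for all $v\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $gv\in O_v$ for all $v\in V$. Then $g$ is injective, and it maps each $O_v\cap V$ into itself. Hence $gC_v\subseteq C_v$. The descending chain of closed sets $g^kC_v$ stabilizes, so $gC_v=C_v$.

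Conversely, let $g\in G^{\mathrm{loc}}(\F)$ and $w=gv$. Then $w\in C_v\subseteq\overline{O_v}$ and $v=g^{-1}w\in C_w\subseteq\overline{O_w}$. So the two orbits have the same closure. Both are open and dense in it, and hence $O_w=O_v$.

(2) Let $\varphi\in I(C_v)$ and $w\in O_v\cap V$. Since $G^\circ(\F)$ is dense in $G^\circ$, we have $G^\circ w\subseteq C_v$. Hence $d\varphi_w$ vanishes on $\Lie(G)w$, which contains $Xw$. Thus $\partial_X\varphi$ vanishes on $O_v\cap V$, and therefore on $C_v$.
\end{proof}

\begin{thm}\label{group0}
Let $\chr\F=0$. For every closed subgroup $G\subseteq\GL(V_\K)$ defined over $\F$,
\[
\Lie(G^{\mathrm{loc}})=\Refa(\Lie(G)).
\]
In particular, let $A$ be an algebra over $\F$. The linear maps of $A$ that agree at each $x\in A$ with some automorphism of $A_\K$ are the $\F$-points of an algebraic group with Lie algebra $\LocDer(A)$.
\end{thm}

\begin{proof}
Let $X\in\Lie(G^{\mathrm{loc}})$ and $v\in V$. Since $G^{\mathrm{loc}}v\subseteq C_v\subseteq\overline{O_v}$, we have
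\[
Xv\in T_v(O_v)\cap V=\Lie(G)_\K v\cap V=\Lie(G)v.
\]

For the converse, observe that $G^{\mathrm{loc}}$ is the common stabilizer of the finite-dimensional spaces $\{\varphi\in I(C_v)\mid\deg\varphi\le k\}$, where $v\in V$ and $k\ge0$. In characteristic zero, its Lie algebra therefore consists of all $X$ such that $\partial_X$ preserves these spaces. By Lemma~\ref{loc}(2), it contains $\Refa(\Lie(G))$.

The last assertion follows from Lemma~\ref{loc}(1), with $G=\Aut(A_\K)$.
\end{proof}

We can now answer the three questions of \cite{AEK} in their original setting.

\begin{thm}\label{liegroup}
Let $A$ be an algebra over $\R$ or $\C$. Then $\LocAut(A)$ is a closed Lie subgroup of $\GL(A)$, and
\[
\Lie(\LocAut(A))=\LocDer(A)
\]
as subspaces of $\End(A)$. In particular, $e^\Delta$ is a local automorphism for every local derivation $\Delta$.
\end{thm}

\begin{proof}
Put $G=\Aut(A_\C)$ and $H=G^{\mathrm{loc}}$. Over $\C$, Lemma~\ref{loc}(1) gives $\LocAut(A)=H$, and Theorem~\ref{group0} applies.

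Over $\R$, the set $\LocAut(A)$ consists of the linear bijections that preserve every orbit of $G(\R)=\Aut(A)$. It is therefore a subgroup of the closed Lie group $H(\R)$. Let $H^+$ be the identity component of $H(\R)$ in the Euclidean topology, and let $v\in A$. The set $O_v\cap A$ of real points of the smooth variety $O_v$ is a manifold, with tangent space $\Der(A)w$ at $w$. The orbit maps $\Aut(A)\to O_v\cap A$ are thus submersions. Hence the $\Aut(A)$-orbits in $O_v\cap A$ are open, and so also closed. The connected set $H^+v$ lies in $O_v\cap A$ by Lemma~\ref{loc}(1), and therefore $H^+v\subseteq\Aut(A)v$.

We have proved that $H^+\subseteq\LocAut(A)\subseteq H(\R)$. So $\LocAut(A)$ is open and closed in $H(\R)$. By Theorem~\ref{group0}, its Lie algebra is $\LocDer(A)$.
\end{proof}

\begin{rem}
In Theorem~\ref{group0}, one cannot replace automorphisms of $A_\K$ by automorphisms of $A$. For example, let $A=x\F[x]/(x^4)$, with basis $x,x^2,x^3$. The automorphisms are the substitutions $x\mapsto ax+bx^2+cx^3$ with $a\ne0$. It follows that $\operatorname{diag}(1,t,1)$ is a local automorphism exactly when $t$ is a nonzero square. Thus $\LocAut(A)$ is not Zariski closed in $\GL(A)$ over $\R$ or $\Q$. We do not decide whether, over fields such as $\Q$, its Zariski closure always has Lie algebra $\LocDer(A)$.
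\end{rem}

It remains to consider algebraically closed fields of characteristic $p$. By Theorem~\ref{counter}, $\LocDer(A)$ need not be the Lie algebra of any subgroup of $\GL(A)$. We show that this difficulty disappears for large $p$.

\begin{lem}\label{integrate}
Let $\dim V=n$ and $d\ge2$, and let $\F$ be algebraically closed of characteristic $p>(2d)^n$. Put
\[
M=\bigoplus_{i+j\le d}V^{\otimes i}\otimes(V^*)^{\otimes j}.
\]
Every $X\in\End(V)$ lies in the Lie algebra of a closed subgroup $G_X\subseteq\GL(V)$ that preserves every $X$-stable subspace of $M$ and fixes every element of $M$ killed by $X$.
\end{lem}

\begin{proof}
Let $X=S+Z$ be the Jordan decomposition. On $M$, both $S$ and $Z$ act as polynomials in the action of $X$ without constant term. So it suffices to find such a group for each of $S$ and $Z$, and to take the closed subgroup that they generate.

On $M$, we have $Z^{d(n-1)+1}=0$, and $p>d(n-1)$. Thus $\exp(tZ)\in\GL(V)$ acts on $M$ as $\sum_{k\le d(n-1)}t^kZ^k/k!$. The group $\{\exp(tZ)\mid t\in\F\}$ therefore has the required properties for $Z$.

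Let $a=(a_1,\dots,a_m)$ list the distinct eigenvalues of $S$, with spectral projections $P_i$. Let $\mathcal R$ be the set of $c\in\Z^m$ with $\sum|c_i|\le2d$ and $c\cdot a=0$. Every minor formed from these vectors has absolute value at most $(2d)^n<p$. Hence $\mathcal R$ has the same rank over $\Q$ and over $\F$. The saturated lattice $\Lambda=\{b\in\Z^m\mid\mathcal R\cdot b=0\}$ therefore spans the space of solutions in $\F^m$, which contains $a$. Let $T$ be the torus generated by the operators $\sum_it^{b_i}P_i$, where $b\in\Lambda$ and $t\in\F^\times$. Then $S\in\Lie(T)$.

The space $M$ is a sum of subspaces indexed by vectors $c\in\Z^m$ with $\sum|c_i|\le d$, on which $S$ acts by $c\cdot a$ and the above generators act by $t^{c\cdot b}$. If $c\cdot a=c'\cdot a$, then $c-c'\in\mathcal R$. So $T$ acts by scalars on each eigenspace of $S$ in $M$, and trivially on the kernel of $S$.
\end{proof}

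We shall also use three facts about the degree of an affine variety, defined as the sum of the degrees of its irreducible components \cite{Heintz,HS}. The zero set of polynomials of degree at most $2$ in $N$ variables has degree at most $2^N$. Taking the closure of a linear image does not increase the degree. A variety of degree at most $d$ is the zero set of polynomials of degree at most $d$.

\begin{thm}\label{groupp}
Let $A$ be an $n$-dimensional algebra over an algebraically closed field of characteristic $p>0$. Then $\LocAut(A)$ is a Zariski closed subgroup of $\GL(A)$. If $p>2^{n^3+n}$, then
\[
\Lie(\LocAut(A))=\LocDer(A).
\]
\end{thm}

\begin{proof}
Put $G=\Aut(A)$. By Lemma~\ref{loc}(1), $\LocAut(A)=G^{\mathrm{loc}}$, which is closed. The second assertion is immediate for $n=1$. So let $n\ge2$, and use Lemma~\ref{integrate} with $V=A$ and $d=2^{n^2}$.

The multiplication of $A$ is an element of $M$. Derivations are the operators that kill it, and automorphisms are the invertible operators that fix it. Hence $G_D\subseteq G$ for every $D\in\Der(A)$, and $\Lie(G)=\Der(A)$. If also $Dv=0$, then $G_D$ fixes $v$. So the stabilizer of $v$ in $G$ has Lie algebra $\{D\in\Der(A)\mid Dv=0\}$. Comparing dimensions gives $T_v(O_v)=\Der(A)v$. Since $G^{\mathrm{loc}}$ preserves each $O_v$, we obtain $\Lie(G^{\mathrm{loc}})\subseteq\LocDer(A)$.

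Conversely, let $X\in\LocDer(A)$. The group $G$ is open in the variety of algebra endomorphisms of $A$, which is defined by equations of degree at most $2$ in $n^2$ variables. The set $C_v$ is the closure of the image of $G$ under the linear map $g\mapsto gv$. So $C_v$ has degree at most $d$, and it is the zero set of
\[
I_v=\{\varphi\in I(C_v)\mid\deg\varphi\le d\}.
\]
By Lemma~\ref{loc}(2), $I_v$ is stable under $X$. The polynomials of degree at most $d$ form a quotient of the submodule $\bigoplus_{j\le d}(V^*)^{\otimes j}$ of $M$. Hence $G_X$ preserves $I_v$, and therefore $C_v$, for every $v$. Thus $G_X\subseteq G^{\mathrm{loc}}$ and $X\in\Lie(G^{\mathrm{loc}})$.
\end{proof}

\begin{rem}
We do not claim that the bound in Theorem~\ref{groupp} is optimal. By Theorem~\ref{counter}, any valid bound must grow at least exponentially with $n$.
\end{rem}

\end{document}
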